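\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator\Ex{E}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\gap{gap}
\DeclareMathOperator\Rem{Rem}
\newcommand{\sat}{{\sc Sat}}
\newcommand{\T}{\mathcal T}
\newcommand{\Pat}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\En}{\mathcal E}
\newcommand{\Lop}{\mathcal L}
\newcommand{\PP}{\mathbf P}
\newcommand{\Zv}{Z_{\rm var}}
\newcommand{\Zc}{Z_{\rm cl}}
\newcommand{\sW}{\mathsf W}
\newcommand{\sR}{\mathsf R}

\title{On the cores of random $k$-\sat\ formulas\\ just below the satisfiability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how far the density $4.453$, above which random 3-\sat\ formulas
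have no non-trivial cores according to Maneva and Sinclair, can be
lowered. The recent determination of the satisfiability threshold lowers it
to $4.2667\ldots$, but only because there are no solutions above that
point. We show that for every $k\ge3$, at densities just below the
threshold, \emph{every} solution has a set of linearly many variables
that is a core up to an arbitrarily small fraction of exceptions. We
remove the exceptions under a single inequality for the Survey
Propagation fixed point, and we prove this inequality for $k\ge5$. Thus
all solutions have non-trivial cores near the threshold for $k\ge 5$;
this was known for $k\ge9$. For $k=3,4$ the inequality has numerical
support but is not proved here.
\end{abstract}

\section{Introduction}

A random $k$-\sat\ formula of density $\alpha$ has $n$ variables and
$\lfloor\alpha n\rfloor$ independent uniformly random clauses of
length~$k$. Carenini~\cite{Car} recently proved that there is a constant
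$\alpha_s=\alpha_s(k)$ below which such a formula is satisfiable with
high probability (w.h.p.), and above which it is not. Achlioptas and
Vorobyev~\cite{AV1,AV2} then showed that $\alpha_s$ is the value
predicted by Survey Propagation~\cite{MPZ,MMZ} for every $k\ge3$,
extending the large-$k$ theorem of Ding, Sly and Sun~\cite{DSS}. In
particular $\alpha_s(3)=4.26678\ldots$.

The prediction comes from a picture in which the last solutions form
clusters with many frozen variables. Cores~\cite{MMW} make this precise.
Say that a clause \emph{supports} a variable if the literal of that
variable is true and all its other literals are false. The \emph{core}
of a solution is its restriction to the largest set $U$ of variables
such that each member of $U$ is supported by a clause whose variables
all lie in~$U$. It is \emph{non-trivial} if $U\neq\emptyset$. No
sequence of single flips through solutions can change a variable
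of~$U$.

Achlioptas and Ricci-Tersenghi~\cite{AR} proved that for $k\ge9$ all
solutions have non-trivial cores in a range of densities below the
threshold. Sharper results are known for typical solutions when $k$ is
large~\cite{WYYZ}, and for related problems~\cite{MR}. For $k=3$ the
known results point the other way. Maneva and Sinclair~\cite{MS} showed,
subject to a numerical claim, that w.h.p.\ there are no non-trivial cores
at densities above $4.453$, and Boufkhad and Hugel~\cite{BH} improved
this to $4.419$. By~\cite{AV1} the constant can now be replaced by
$\alpha_s(3)$. What remains is whether it can be pushed into the
satisfiable range, a possibility raised in~\cite{MS}.

For $0\le\delta<1$, call a non-empty set $U$ a \emph{$\delta$-core} of a
solution if all but at most $\delta|U|$ of its members are supported by
clauses within~$U$. A solution has a $0$-core exactly when its core is
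non-trivial. Our main theorem also refers to an inequality (S), stated
in Definition~\ref{def:S}.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $\rho>0$ such that for all $\delta\in(0,1)$
and $L\ge1$ there is $\epsilon>0$ with the following property. If
$\alpha_s-\epsilon<\alpha<\alpha_s$, then w.h.p.\ a random $k$-\sat\
formula of density $\alpha$ is satisfiable, and every solution $\sigma$
satisfies:
\begin{itemize}
\item[(a)] $\sigma$ has a $\delta$-core of size at least
$(\rho-\delta)n$, and at least $(\rho-\delta)n$ variables remain
assigned after $L$ rounds of erasing all unsupported variables;
\item[(b)] if $k\ge5$, or if $k\in\{3,4\}$ and {\rm(S)} holds, the core
of $\sigma$ has size at least $(\rho-\delta)n$.
\end{itemize}
\end{theorem}

Here $\rho$ is the fraction of frozen variables predicted by Survey
Propagation. Since there are no solutions above $\alpha_s$, we obtain
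the optimal constant in the theorem of Maneva and Sinclair, in the
following sense.

\begin{corollary}
Let $\alpha_\delta$ be the infimum of the numbers $\alpha_0$ such that,
at every density above $\alpha_0$, w.h.p.\ no solution has a
$\delta$-core. Then $\alpha_\delta=\alpha_s$ for all $k\ge3$ and
$\delta\in(0,1)$. The same holds for $\delta=0$ if $k\ge5$ or if
{\rm(S)} holds.
\end{corollary}

For 3-\sat, then, part (a) is unconditional and part (b) is not.
Inequality (S) expresses the ``bug proliferation'' test of
\cite{MPR,MMZ}. The non-rigorous computations in those papers place the
threshold in the stable region for every $k$; for $k=3$ that region
begins near $4.153$. If (S) holds for $k=3$, there is no core-free range
immediately below the threshold. This would refute the second
alternative in~\cite[Corollary~2]{MS}, and would agree with the
enumerations of Ardelius and Zdeborov\'a~\cite{AZ}.

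Our technique has two parts. The interpolation bound of Franz and
Leone~\cite{FL} and Panchenko and Talagrand~\cite{PT} is tight at
$\alpha_s$, by~\cite{AV2}, so its remainder term vanishes. We add to the
energy a small reward for solutions that do not look locally as Survey
Propagation predicts, and we use the vanishing remainder to show that
this reward cannot be collected. This controls all solutions, not just
typical ones, and gives~(a). Local information cannot exclude a long
cascade of erasures started by a few exceptions. For~(b) we therefore
apply the first moment method, conditioned on the neighborhoods in the
formula as in~\cite{BC,DSS} and~\cite[Section~4]{AV2}. The exponent of
the expected number of candidates is zero at $\alpha_s$, so any
exponentially unlikely behavior is excluded.

Section~\ref{sec:defs} contains definitions and the results we quote.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
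Section~\ref{sec:end} lists what is left open.

\section{Technical definitions}\label{sec:defs}

In the proofs, the $k$ literals of a clause are independent and uniform.
With probability bounded away from zero no clause repeats a variable, so
statements that hold w.h.p.\ carry over to the usual model. For a
partial assignment $\tau\in\{0,1,\ast\}^n$ we write $\tau\le\sigma$ if
$\sigma$ agrees with $\tau$ wherever $\tau\neq\ast$. A clause that
supports a variable under $\tau$ then also supports it under $\sigma$.
An \emph{edge} is an occurrence of a variable in a clause. Its
\emph{state} under $\tau$ is $\sW$ if its literal is false, $\sR$ if
its clause supports it, and $\mathsf N$ otherwise.

Put $d=k\alpha_s/2$. Survey Propagation acts as follows on the law of a
\emph{survey} $x\in[0,1)$. Let $\eta$ denote a product of $k-1$
independent surveys. Let $A$ and $B$ be independent, each a sum of
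Poisson$(d)$ many independent terms $-\ln(1-\eta)$. The new survey $x$,
and the probability $f$ of being free, are
\begin{equation}\label{eq:sp}
x=\frac{e^A-1}{e^A+e^B-1},\qquad f=\frac1{e^A+e^B-1}.
\end{equation}
By symmetry $\Ex f=1-2\Ex x$. Put $\Zv=e^{-A}+e^{-B}-e^{-A-B}$, and put
$\Zc=1-x_1\cdots x_k$ for independent surveys $x_i$. We use the
following from \cite[Theorem~2 and Table~1]{AV1} and
\cite[Theorem~1.1 and Section~1.4]{AV2}.

\begin{theorem}[Achlioptas and Vorobyev]\label{thm:AV}
Let $k\ge3$. At density $\alpha_s$ the least number of violated clauses
has expectation $o(n)$. The iteration \eqref{eq:sp}, started from the
point mass at $1/2$, converges weakly to a fixed point $\mu$ on $[0,1)$
that is not the point mass at $0$. Under $\mu$ we have
$\Ex[-\ln(1-x)]<\infty$ and
\begin{equation}\label{eq:zero}
\Ex\ln\Zv=(k-1)\alpha_s\Ex\ln\Zc .
\end{equation}
Also $\alpha_s(5)>21.117$, and $\alpha_s(k)\ge2^k\ln2-2$ for $k\ge4$.
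\end{theorem}

Unless stated otherwise, surveys have law $\mu$. Write $\mu_r=\Ex x^r$
and $\rho=2\mu_1>0$.

Let $\T$ be the Poisson tree that is the local limit of the formula at
density $\alpha_s$. Since $\mu$ is a fixed point, we can give every edge
$e$ numbers $x_e,f_e,\eta_e$ with the following properties. The number
$\eta_e$ is the product of $x_{e'}$ over the other edges of the clause.
The numbers $x_e,f_e$ are given by \eqref{eq:sp}, where $A$ sums
$-\ln(1-\eta_{e'})$ over the occurrences of the negation of the literal
of~$e$, and $B$ over the other occurrences of that literal. The surveys
entering any ball are independent, with law $\mu$, and independent of
the ball.

Given the tree and the surveys, define a random partial assignment
$\tau$ on a ball $J$ of variables as follows. Take all clauses that meet
$J$. Independently, make each of their literals outside $J$ false with
probability $x_e$ and true otherwise, and condition on these clauses
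being satisfiable. Let $\tau_i$ be the value then forced on $i\in J$, or
$\ast$ if none is forced. By \eqref{eq:sp} these laws are consistent as
the ball grows. We write $\PP$ for the law of $(\T,\tau)$. The root is
assigned with probability $\rho$. Given the tree and the surveys:
\begin{itemize}
\item[(P1)] At a variable, the edges have state $\sR$ independently with
probabilities $\eta_e$, conditioned on the $\sR$-edges not including
both signs. The variable makes these literals true, and is $\ast$ if
there are none. The normalizing constant is $\Zv$.
\item[(P2)] At a clause, the edges have state $\sW$ independently with
probabilities $x_e$, conditioned on not all being $\sW$. An edge is
$\sR$ exactly when all the others are $\sW$. The normalizing constant is
$\Zc$.
\end{itemize}

\begin{definition}{\rm
A \emph{pattern} is a possible ball $J$ around the root of $\T$,
together with the clauses that meet it and values in $\{0,1,\ast\}$
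on~$J$. For a formula $F$ and a partial assignment $\tau$, let
$N_P(F,\tau)$ count the variables whose neighborhood is isomorphic to
the pattern $P$. For a finite set $\Pat$ of patterns, put
$D_\Pat(F,\tau)=\sum_{P\in\Pat}|N_P(F,\tau)-n\PP(P)|$.}
\end{definition}

If $\Pat$ is large enough and $D_\Pat/n$ small enough, the average over
the variables of any given bounded local function is close to its mean
under $\PP$. The same holds for local functions of size
$O((1+\deg)^2)$, provided $\sum_i\deg(i)^3=O(n)$, which is true w.h.p.

\begin{definition}\label{def:S}{\rm
For $\eta\in[0,1)$, let $x_\eta,f_\eta$ be given by \eqref{eq:sp} with
$A$ replaced by $A-\ln(1-\eta)$. Let $v$ be a product of $k-2$ further
independent surveys, and put
\[
(\Lop h)(\eta)=(k-1)d\,\Ex\left[\frac{vf_\eta}{1-vx_\eta}\,h(vx_\eta)\right].
\]
We say that (S) \emph{holds} if $\Lop h\le\theta h$ for some $\theta<1$
and some measurable $h$ on $[0,1)$ that lies between two positive
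constants.}
\end{definition}

\section{Proof of the main theorem}\label{sec:proof}

We first state four lemmas and deduce the theorem. The lemmas are proved
in the four subsections below.

\begin{lemma}\label{lem:local}
For every finite $\Pat$ and every $\gamma>0$ there is $\epsilon>0$ such
that, if $|\alpha-\alpha_s|<\epsilon$, then w.h.p.\ for every solution
$\sigma$ of $F$ there is $\tau\le\sigma$ with
$D_\Pat(F,\tau)\le\gamma n$.
\end{lemma}

Under $\PP$, every assigned variable is supported by a clause of
assigned variables, so it survives any number of rounds of erasure.
Being assigned, being supported and surviving $L$ rounds are local
events. A variable that survives under $\tau$ also survives under
$\sigma\ge\tau$. So Lemma~\ref{lem:local} gives
Theorem~\ref{thm:main}(a), with $U$ the set of variables assigned
by~$\tau$.

The second ingredient is the property called endogeny in~\cite{AB}. It
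is needed in the proof of the third.

\begin{lemma}\label{lem:endo}
The surveys are almost surely functions of the tree $\T$.
\end{lemma}

\begin{lemma}\label{lem:first}
Assume {\rm(S)}. For every $\delta>0$ there are a finite $\Pat$ and
$\gamma>0$ such that the following holds w.h.p.\ at every density
$\alpha\le\alpha_s$. Whenever $D_\Pat(F,\tau)\le\gamma n$, one can erase
at most $\delta n$ variables of $\tau$ so that every variable still
assigned is supported.
\end{lemma}

\begin{lemma}\label{lem:S}
Inequality {\rm(S)} holds for every $k\ge5$.
\end{lemma}

Given a solution $\sigma$, apply Lemma~\ref{lem:first} to the
$\tau\le\sigma$ of Lemma~\ref{lem:local}, with $\Pat$ large enough and
$\gamma$ small enough that $\tau$ assigns at least $(\rho-\delta)n$
variables. The variables that remain assigned belong to the core
of~$\sigma$, and there are at least $(\rho-2\delta)n$ of them. With
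Lemma~\ref{lem:S}, and after halving $\delta$, this proves
Theorem~\ref{thm:main}(b).

\subsection{The local structure of all solutions: Proof of Lemma \ref{lem:local}}
\label{sec:local}

Constants in this subsection depend only on $k$ and $\Pat$. Put
$\Psi_F(\sigma)=\min_{\tau\le\sigma}D_\Pat(F,\tau)\in[0,2n]$. Adding a
clause changes $\Psi$ by $O(1)$, because an affected root is joined to
the clause by a path of bounded length through variables of bounded
degree. Flipping an isolated variable also changes $\Psi$ by $O(1)$.

\paragraph{Interpolation.}
For $t\in[0,1]$ let $F_t$ have Poisson$(t\alpha_sn)$ clauses. Add
Poisson$((1-t)k\alpha_sn)$ \emph{fields}. A field is a uniform literal
together with an independent copy of $\eta$, and it is \emph{active}
with probability $\eta$. Let $\omega$ be the set of active fields, and
let $H(\sigma)$ count the violated clauses and the active fields whose
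literal is false. For $y,\kappa>0$ put
\[
\En(\sigma)=yH(\sigma)-\kappa\Psi_{F_t}(\sigma),\qquad
Z_t=\Ex_\omega e^{-\min\En},\qquad
\varphi(t)=\tfrac1n\Ex\ln Z_t-(k-1)\alpha_s(1-t)\Ex\ln\Zc .
\]
Let $\langle\cdot\rangle$ denote the average over $\omega$ reweighted by
$e^{-\min\En}/Z_t$. For a set $\Lambda$ of literals, let $\gap(\Lambda)$
be the least value of $\En-\min\En$ over assignments that make all of
$\Lambda$ true. Include in $\langle\cdot\rangle$ an independent
exponential variable $S$ of mean~1, and put
$\B=\{\ell:\min(y,\gap(\ell))>S\}$.

Adding a clause $\ell_1\vee\dots\vee\ell_k$ raises $\min\En$ by
$\min(y,\gap(\ell_1),\dots,\gap(\ell_k))+O(\kappa)$. So it multiplies
$Z_t$ by $e^{O(\kappa)}(1-X_1)$, and adding a field $(\ell,\eta)$
multiplies $Z_t$ by $1-X_2$, where
\begin{equation}\label{eq:X}
X_1=\big\langle\mathbf 1\{\ell_1,\dots,\ell_k\in\B\}\big\rangle,\qquad
X_2=\eta\,\big\langle\mathbf 1\{\ell\in\B\}\big\rangle .
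\end{equation}
Let $Q_r$ be the fraction of the $2n$ literals that lie in each of $r$
independent samples of $\B$. Differentiating the Poisson means and
expanding the logarithms gives
\begin{equation}\label{eq:deriv}
\varphi'(t)=-\alpha_s\Rem(t)+O(\kappa),\qquad
\Rem(t)=\sum_{r\ge1}\frac1r\Ex\big\langle Q_r^k-kQ_r\mu_r^{k-1}+(k-1)\mu_r^k\big\rangle .
\end{equation}
The expression in brackets is non-negative, and vanishes only at
$Q_r=\mu_r$.

Let $\varphi_0$ be the function $\varphi$ for $\kappa=0$, so that
$\varphi_0\le\varphi\le\varphi_0+2\kappa$. By \eqref{eq:deriv},
$\varphi_0(t)\le\varphi_0(0)$. At $t=0$ the variables decouple, so
$\varphi_0(0)$ is a number $a(y)$ that does not depend on~$n$. By
monotone convergence and \eqref{eq:zero}, $a(y)\to0$ as $y\to\infty$. By
Theorem~\ref{thm:AV}, $\varphi_0(1)\to0$ as $n\to\infty$ with $y$ fixed.
Hence
\begin{equation}\label{eq:rem}
\alpha_s\int_0^1\Rem(t)\,dt\le a(y)+O(\kappa)+o_n(1).
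\end{equation}
Let $\sigma^*$ minimize $\En$. Jensen's inequality gives
$\varphi(t)\le\varphi_0(t)+\kappa\Ex\langle\Psi(\sigma^*)\rangle/n$.
Together with $\varphi'\le O(\kappa)$, this yields
\begin{equation}\label{eq:top}
\varphi(1)\le a(y)+\kappa\big(\Ex\langle\Psi(\sigma^*)\rangle/n+O(1-t)\big)
\qquad\text{for every }t.
\end{equation}

We claim that $\limsup_n\varphi(1)<\gamma\kappa/3$ for some $y,\kappa$.
Suppose not, and fix a small $\beta>0$. By \eqref{eq:rem} there is then
a sequence of parameters along which $\kappa\to0$, $y,n\to\infty$,
$a(y)=o(\kappa)$ and $\varphi(1)\ge\gamma\kappa/4$, while $t$ converges
in $[1-2\beta,1-\beta]$ and $\Rem(t)\to0$. In three steps we show that
$\Ex\langle\Psi(\sigma^*)\rangle/n\le O(\beta)+o(1)$ along it. For small
$\beta$ this contradicts \eqref{eq:top}. Probabilities below refer to
$\Ex\langle\cdot\rangle$.

\paragraph{Step 1: blocked literals.}
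Since $\Rem(t)\to0$, we have $Q_r\to\mu_r$ in probability for each $r$.
The set $\B$ shrinks as $S$ grows, and $S$ is independent of $\omega$
and has positive density. Therefore
\begin{equation}\label{eq:frac}
\text{for each fixed $s>0$, the fraction of literals with $\gap(\ell)>s$
tends to $\mu_1$ in probability.}
\end{equation}
Call $\ell$ \emph{blocked} if $\gap(\ell)>1$. By \eqref{eq:frac} the
blocked set differs from $\B$ in $o(n)$ literals, and the gap of a
uniform literal tends to $\infty$ if it is blocked and to $0$ otherwise.

Take independent uniform literals $\ell_1,\dots,\ell_j$. For
$I\subseteq\{1,\dots,j\}$ let $M_I$ be the
$\langle\cdot\rangle$-probability that $\ell_i$ is blocked for all
$i\in I$. Then $\Ex\prod_lM_{I_l}\to\prod_i\mu_{r_i}$, where $r_i$ is
the number of sets $I_l$ containing~$i$. By the method of moments, the
$\langle\cdot\rangle$-law of the $j$ indicators converges in
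distribution to a product of Bernoulli$(x_i)$ laws, with $x_1,\dots,x_j$
independent surveys.

\paragraph{Step 2: unblocked literals can be made true together.}
We show by induction on $j$ that, for each $s>0$, the probability that
$\Lambda=\{\ell_1,\dots,\ell_j\}$ has no blocked member and
$\gap(\Lambda)>s$ tends to $0$. Step~1 gives the case $j=1$. Let
$s<1/2$, and add $j$ new fields on the literals of $\Lambda$. The number
of fields is Poisson with mean tending to infinity, so the new model is
within $o(1)$ of the old one in total variation. In particular it obeys
\eqref{eq:frac}.

Suppose $\gap(\Lambda)\le s$ for some $\omega$. In the new model, the
configuration consisting of $\omega$ and all $j$ new fields has at least
$e^{-s}\eta_1\cdots\eta_j$ times the old probability of $\omega$. In
this configuration, every $\ell$ whose old value of
$\gap(\Lambda\cup\{\ell\})$ exceeds $2s$ has new gap above $s$. The
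$\eta_i$ are independent of the old model and have positive mean. So
\eqref{eq:frac} shows that, on the event $\gap(\Lambda)\le s$ and up to
probability $o(1)$, such literals $\ell$ form a fraction at most
$\mu_1+o(1)$. They include all blocked literals, which already form a
fraction $\mu_1+o(1)$. This completes the induction.

\paragraph{Step 3: neighborhoods.}
Let $\tau$ make the blocked literals false and leave all other variables
unassigned. Then $\tau\le\sigma^*$. Condition on the neighborhoods of
two given variables being disjoint trees of given shapes, with no fields
on the union $J$ of the two balls. Delete the clauses that meet $J$.
What remains is the model conditioned on $J$ being isolated. That event
has probability bounded away from zero, so Steps 1 and 2 apply to the
remaining system. Up to $o(1)$ in total variation, the boundary literals
of the deleted clauses are uniform, independent, and independent of that
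system.

Put the clauses back. Call $\omega$ \emph{good} if they can be satisfied
with the blocked boundary literals false and the others true. Up to
probability $o(1)$ the following holds. If $\omega$ is good, $\min\En$
changes by $o(1)$: use Step~2 and then reset the variables in $J$, which
alters $\kappa\Psi$ by $o(1)$. If $\omega$ is not good, $\min\En$
increases by an amount tending to infinity, since one must violate a
clause or make a blocked literal true. The same argument, with a literal
of $J$ required to be true, shows that for good $\omega$ the new $\tau$
gives $J$ exactly the forced values.

The reweighting factor is always at most $e^{o(1)}$. By Step~1 its mean
converges in distribution to a positive random variable, because surveys
are less than~1. So the exceptional events remain negligible. In the
limit the two balls are independent, and on each of them $\tau$ has the
law that defines $\PP$.

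By the first two moments, the number of variables with pattern $P$ and
no field in their ball is $(t^{|P|}\PP(P)+o(1))n$ in probability, where
$|P|$ is the number of clauses of $P$. The expected number of variables
with a field in their ball is $O(\beta n)$. Hence
$\Ex\langle D_\Pat(F_t,\tau)\rangle\le(O(\beta)+o(1))n$, and the claim
follows.

\medskip
Finally, $n\varphi(1)$ is the mean of $\max_\sigma(\kappa\Psi-yH)$. A
clause changes this maximum by a bounded amount, so its variance is
$O(n)$. Thus w.h.p.\ $\Psi_{F_1}(\sigma)\le\gamma n/2+(y/\kappa)H(\sigma)$
for all $\sigma$. A formula $F$ of density within $\epsilon$ of
$\alpha_s$ can be coupled with $F_1$ so that w.h.p.\ they differ in at
most $2\epsilon n$ clauses. Every solution of $F$ then has
$\Psi_F(\sigma)\le(\gamma/2+2\epsilon y/\kappa+O(\epsilon))n$. For small
$\epsilon$ this proves Lemma~\ref{lem:local}.

\subsection{The tree determines the surveys: Proof of Lemma \ref{lem:endo}}

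Regard each survey as part of a pair consisting of the survey and the
subtree that produced it. Let $\Ex'$ and $\Var'$ be conditional on all
subtrees and Poisson counts. We first show that
\begin{equation}\label{eq:var}
\Ex\Var'(\ln\Zv)\ge(k-1)\alpha_s\Ex\Var'(\ln\Zc).
\end{equation}

Fix $b\in(0,1)$. Repeat the interpolation of Section~\ref{sec:local}
with $\kappa=0$, replacing $\ln Z_t$ by $b^{-1}\ln\Ex'Z_t^b$ and
$\ln\Zc$ by $b^{-1}\ln\Ex'\Zc^b$. The derivative in $t$ now involves
$\ln\tilde\Ex(1-X)^b$, where $\tilde\Ex$ is $\Ex'$ reweighted by
$Z_t^b$, and $X$ is $X_1$ or $X_2$ from \eqref{eq:X}, or
$x_1\cdots x_k$. The power series of $1-(1-X)^b$ has non-negative
coefficients. So $-\ln\tilde\Ex(1-X)^b$ is a non-negative combination of
products $\prod_l\tilde\Ex X^{r_l}$. In the three cases such a product
has mean $\Ex Q^k$, $\Ex QP^{k-1}$ and $P^k$. Here $Q$ is the fraction
of literals common to $\sum_lr_l$ samples of $\B$, and
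$P=\Ex\prod_l\Ex'x^{r_l}$. Since $Q^k-kQP^{k-1}+(k-1)P^k\ge0$, the
derivative is again non-positive. Letting $n\to\infty$ and then
$y\to\infty$ gives
\[
\Ex\ln\Ex'\Zv^b\ge(k-1)\alpha_s\Ex\ln\Ex'\Zc^b .
\]
Both $\ln\Zv$ and $\ln\Zc$ are non-positive and square integrable,
because $-\ln\Zv\le A$ and $\ln^2(1-\eta)\le\ln(1-x_1)\ln(1-x_2)$. For
such a variable $U$ we have
$0\le\ln\Ex'e^{bU}-b\Ex'U\le b^2\Ex'U^2/2$, so we may expand to second
order in $b$. The linear terms cancel by \eqref{eq:zero}, and the
quadratic terms give \eqref{eq:var}.

Now suppose that $x$ is not a function of its subtree. We contradict
\eqref{eq:var}. For $u\in[0,1]$, give each input survey $x$ a copy
$\bar x$, which equals $x$ with probability $u$ and is otherwise
resampled given the subtree. Put $V(u)=\Ex[\ln\Zv\ln\bar Z_{\rm var}]$
and $C(u)=\Ex[\ln\Zc\ln\bar Z_{\rm cl}]$. Then \eqref{eq:var} says that
$V(1)-V(0)\ge(k-1)\alpha_s(C(1)-C(0))$.

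Let $\hat x$ be the output of \eqref{eq:sp}, and $\check x$ the output
for the copied inputs. For $i,j\ge1$ put $c_{ij}(u)=\Ex x^i\bar x^j$ and
$o_{ij}(u)=\Ex\hat x^i\check x^j$. Then $c(u)=c(0)+u\Delta$, where the
matrices $c(0)$ and $\Delta$ are positive semidefinite. The Efron--Stein
decomposition under $\Ex'$ gives $o(u)=\sum_{l\ge0}u^lO^{(l)}$ with each
$O^{(l)}$ positive semidefinite. By the fixed point property,
$o(0)=c(0)$ and $o(1)=c(1)$. Hence
$c(u)-o(u)=\sum_{l\ge2}(u-u^l)O^{(l)}$.

Expanding logarithms gives $C(u)=\sum_{i,j}c_{ij}(u)^k/(ij)$. To
differentiate $V$, single out one input $x_1$; the mean number of inputs
is $k(k-1)\alpha_s$. Its clause contributes the term
$\ln(1-x_1\cdots x_{k-1}\hat x)$ to $\ln\Zv$, where $\hat x$ is the
output of the other clauses, and the rest of $\ln\Zv$ does not involve
$x_1$. So
$V'(u)=k(k-1)\alpha_s\sum_{i,j}\Delta_{ij}c_{ij}(u)^{k-2}o_{ij}(u)/(ij)$,
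and
\[
(k-1)\alpha_sC'(u)-V'(u)=k(k-1)\alpha_s\sum_{l\ge2}(u-u^l)
\sum_{i,j}\frac{\Delta_{ij}\,c_{ij}(u)^{k-2}\,O^{(l)}_{ij}}{ij}.
\]
By the Schur product theorem each inner sum is non-negative. Since
$c(u)-uc(1)$ is positive semidefinite, it is at least $u^{k-2}$ times
its value at $u=1$. That value is the squared norm of the part of
$\ln(1-x_1\cdots x_{k-1}\hat x)$ that is centered in $x_1$ and has order
$l$ in the inputs of $\hat x$.

So \eqref{eq:var} forces these parts to vanish for all $l\ge2$. Then
resampling three inputs in three different clauses almost surely gives a
zero mixed third difference of $\ln\Zv$. But with positive probability
there are three clauses contributing to $A$ whose values of $\eta$ all
change, while $B>0$ and the rest of $A$ exceeds $B$. The third
derivative in $A$ of $\ln\Zv=\ln(e^A+e^B-1)-A-B$ is strictly negative
when $e^A>e^B-1>0$, so the third difference is then non-zero. This
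contradiction proves Lemma~\ref{lem:endo}.

\subsection{The expected number of unstable covers: Proof of Lemma \ref{lem:first}}

\paragraph{Weights on the tree.}
For distinct edges $e,e'$ of a clause of $\T$, put
$\pi_{ee'}=vf_{e'}/(1-\eta_e)$, where $v$ is the product of the surveys
on the remaining $k-2$ edges. By (P1) and (P2), this is the probability,
given the tree and that $e$ is $\sW$, that $e'$ is the only $\sR$-edge
of its variable. We claim that for small $\lambda>0$ there are
$Y_e\ge1$, depending only on the clause side of $e$, with
$\Ex Y_e<\infty$ and
\begin{equation}\label{eq:Y}
Y_e=1+\sum_{e'}\big[\pi_{ee'}(\Pi_{e'}-1)+\lambda\Pi_{e'}\big].
\end{equation}
Here $e'$ runs over the other edges of the clause, and $\Pi_{e'}$ is the
product of $Y$ over the occurrences of the negation of the literal
of~$e'$.

Iterate \eqref{eq:Y} from $Y\equiv1$; the iterates increase. Let
$z_j=\Ex[h(\eta_e)(Y_e-1)]$ after $j$ steps. This is comparable to
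$\bar y=\Ex(Y_e-1)$. The terms of $\pi_{ee'}(\Pi_{e'}-1)$ that are
linear in $Y-1$ contribute $\Ex[(\Lop h)(\eta_e)(Y_e-1)]\le\theta z_j$
to $z_{j+1}$. Since $\pi\le1$, the other terms contribute
$O(e^{d\bar y}-1-d\bar y+\lambda e^{d\bar y})$. Thus
$z_{j+1}\le\theta z_j+O(\lambda+z_j^2)$ as long as $z_j\le1$. For small
$\lambda$ the $z_j$ stay bounded, which proves the claim.

Fix $s,p\in(0,1)$ with $e^s-1+pe^s\le\lambda$, and put
\[
Y'_e=1+\frac{f_e}{1-x_e}\,(e^s\Pi_e-1)+pe^s\Pi_e .
\]
Given non-negative edge weights $g,g'$, let $G_i$ be the sum of $g$ over
the $\sW$-edges of the variable $i$. Give each $\sW$-edge and each
$\sR$-edge a \emph{score}
\[
\xi(e)=\begin{cases}
\exp(g'_{e'}-g_e)&\text{if $e$ is $\sW$ and its clause has an $\sR$-edge $e'$,}\\
\exp(-g_e)&\text{if $e$ is $\sW$ and its clause has no $\sR$-edge,}\\
\exp(s+G_i-g'_e)&\text{if $e$ is the only $\sR$-edge of its variable $i$,}\\
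(1+p\exp(s+G_i))\exp(-g'_e)&\text{if $e$ is one of several $\sR$-edges of $i$.}
\end{cases}
\]
Given that $e$ is $\sR$, it is the only $\sR$-edge of its variable with
probability $f_e/(1-x_e)$. So for $g=\ln Y$ and $g'=\ln Y'$, equation
\eqref{eq:Y} and the definition of $Y'$ give
\begin{equation}\label{eq:score}
\Ex[\xi(e)\mid\T,\text{ state of }e]\le1 .
\end{equation}

\paragraph{Sparsity.}
Put $\beta=s/(2\ln(1/p))$ and $N=\lceil\delta n\rceil$. We may assume
that $\delta$ is small. The expected number of ways to choose $N$
variables and $\lceil(1+\beta)N\rceil$ clauses, each with at least two
edges into those variables, is $(O(\delta^\beta))^N=o(1)$. So w.h.p.\ no
such choice exists.

\paragraph{Types.}
Fix an integer $T$, and pass messages in both directions along each edge
for $T$ steps. The initial messages are constant. At each step a vertex
sends along $e$ the multiset of messages it last received on its other
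edges, marked at a variable with their signs relative to $e$. A variable
of degree above $T$ sends a fixed symbol instead. The \emph{type} of an
edge is the list of all messages on it. There are finitely many types,
and on $\T$ they generate the whole tree as $T\to\infty$. From now on
$g_e$ and $g'_e$ are the conditional expectations of $\ln Y_e$ and
$\ln Y'_e$ given the type of $e$.

Given the number of occurrences of each literal, $F$ is a uniform
matching of variable half-edges to clause half-edges. Condition also on
the type of every half-edge. By induction on the steps, every matching
that pairs equal types reproduces these types. So $F$ is now uniform
among such matchings.

A partial assignment yields a \emph{labeling}, which records the value
of each variable and the state of each half-edge. The \emph{label} of a
vertex is the part of the labeling at that vertex. Its \emph{profile} is
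the list of the types of its edges, with their signs if it is a
variable. A \emph{class} is the set of edges with a given type and a
given state, $\sW$ or $\sR$. A \emph{seed} is an assigned variable with
no $\sR$-edge.

Let $\zeta>0$. We claim that one can choose $M$, $T$, probability laws
$q(\,\cdot\mid\text{profile})$ on labels, $\Pat$ and $\gamma$ so that,
on the event $\sum_i\deg(i)^3=O(n)$, every $\tau$ with
$D_\Pat(F,\tau)\le\gamma n$ satisfies:
\begin{itemize}
\item[(i)] $-\sum_{\text{vertices}}\ln q(\text{label}\mid\text{profile})
\le\sum_jn_jH_j+\zeta n$, where $n_j$ is the number of edges of type $j$
and $H_j$ is the empirical entropy of their states;
\item[(ii)] $\sum_e\ln^+(\xi(e)/M)\le\zeta n$ and
$\sum_K|K|\ln^+\xi_K\le\zeta n$, where $\xi_K$ is the average of
$\min(\xi,M)$ over the class $K$;
\item[(iii)] $\sum_{\text{seeds }i}(1+G_i)\le\zeta n$.
\end{itemize}
Let $q$ be the conditional law under $\PP$, mixed with a small multiple
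of the uniform law. For fixed $M$ and $T$, all quantities above, divided
by $n$, are continuous functions of averages of local functions of size
$O((1+\deg)^2)$. It therefore suffices to check that the corresponding
quantities under $\PP$ can be made arbitrarily small. For (iii) this is
clear, since under $\PP$ there are no seeds.

For (i) we need $H_{\rm var}+\alpha_sH_{\rm cl}-k\alpha_sH_{\rm edge}$
to be small, where these are the entropies of labels and states given
profiles and types. As $T\to\infty$ they converge to the entropies given
$\T$. By Lemma~\ref{lem:endo}, the laws given $\T$ are those in (P1) and
(P2). The state of an edge then has a Bernoulli$(x_e)$ factor and a
Bernoulli$(\eta_e)$ factor, with normalizing constant
$1-x_e\eta_e=\Zc$. The first factor also occurs once at its clause, and
the second once at its variable, so all these factors cancel. What is
left is $\Ex\ln\Zv+\alpha_s\Ex\ln\Zc-k\alpha_s\Ex\ln\Zc$, which is $0$
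by \eqref{eq:zero}.

For (ii), Lemma~\ref{lem:endo} and martingale convergence give
$g\to\ln Y$ and $g'\to\ln Y'$ in $L^2$. Degrees have all moments, so
$\ln\xi$ converges in $L^1$ to the logarithm of the score in
\eqref{eq:score}. The first sum is thus small for large $M$ and $T$. For
fixed $M$, the second tends to $0$ as $T\to\infty$, by \eqref{eq:score}
and bounded convergence. This proves the claim.

\paragraph{Counting.}
Conditions (i)--(iii) depend only on the labeling and the types, and not
on the matching. The matching respects the states of a given labeling
with probability at most $n^{O(1)}\exp(-\sum_jn_jH_j)$. Under (i) this
is at most $n^{O(1)}e^{\zeta n}\prod q$, and $\prod q$ sums to $1$ over
all labelings. Hence the expected number of $\tau$ satisfying (i) is at
most $n^{O(1)}e^{\zeta n}$.

\paragraph{Erasing.}
Take $\zeta<\delta$. Fix a labeling that satisfies (i)--(iii), and
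condition on the matching respecting it. The matching is then uniform
within each class. Erase the seeds, and repeat the following step. Take
the first unexposed $\sW$ half-edge of an erased variable and expose its
partner. If that clause has an unexposed $\sR$ half-edge, expose its
partner too. If this was the last unexposed $\sR$ half-edge of its
variable, erase that variable. Stop when $N$ variables are erased or no
step is possible. If fewer than $N$ are erased, every variable still
assigned has an unexposed $\sR$-edge, whose clause contains no erased
variable. This is the conclusion of the lemma.

Suppose instead that $N$ variables are erased, of which $n_0$ are seeds
and $n_2$ have several $\sR$-edges. Every supporting clause of an erased
variable has two edges into the erased set, and these clauses are
distinct. By sparsity $N-n_0+n_2\le(1+\beta)N$, so
$n_2\le\beta N+\zeta n$.

Multiply the scores of all exposed edges. Each factor $\exp(-g'_e)$ is
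cancelled by the $\sW$-edge exposed just before~$e$. Each erased
variable other than a seed supplies a factor $\exp(s+G_i)$, or at least
$p\exp(s+G_i)$ if it has several $\sR$-edges. This cancels the factors
$\exp(-g_e)$ of its own $\sW$-edges. All other factors, apart from those
of the $\sW$-edges of seeds, are at least $1$. By (iii), the choice of
$\beta$, and the first part of (ii),
\begin{equation}\label{eq:big}
\sum_{e\text{ exposed}}\ln\min(\xi(e),M)\ge sN/2-(2+\ln(1/p))\zeta n .
\end{equation}

To generate the partners, list in uniformly random order the clause
half-edges of each $\sW$-class and the variable half-edges of each
$\sR$-class, and always take the next one on the list. The score of an
edge is determined by this half-edge. For fixed numbers $j_K$, the
product of $\min(\xi,M)$ over the first $j_K$ entries of every list has
mean at most $\prod_K\xi_K^{j_K}$, by Maclaurin's inequality. By (ii)
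this is at most $e^{\zeta n}$. There are $n^{O(1)}$ choices of $(j_K)$.
Apply Markov's inequality to each, and multiply by the expected number
of labelings. The expected number of $\tau$ that satisfy (i)--(iii) and
\eqref{eq:big} is then at most
\[
n^{O(1)}\exp\big(-s\delta n/2+(4+\ln(1/p))\zeta n\big).
\]
The constants $s,p,\delta$ were fixed before $\zeta$, so for small
$\zeta$ this tends to $0$. This proves Lemma~\ref{lem:first}.

\subsection{Numerical estimates: Proof of Lemma \ref{lem:S}}

Put $R=e^{-(A+B)/2}$ and $w=d\mu_1^{k-1}$, and let
$q=(\mu_2/\mu_1)^{k-2}=\Ex v^2/\Ex v\le1$. The Poisson formula and the
bound $1-\sqrt{1-\eta}\ge\eta/2+\eta^2/8$ give
\begin{equation}\label{eq:R}
\Ex R^2=e^{-2w},\qquad
\Ex R\le e^{-w-d\mu_2^{k-1}/4}\le e^{-w-wq^2/4}.
\end{equation}
Since $e^A+e^B\ge2/R$, we have $f\le R/(2-R)\le(R+R^2)/2$. These facts
hold for any input law, with its moments in place of $\mu_r$.

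We first show that $2\mu_1\ge1-1/(7k)$ and $w\ge0.586k$. The first
inequality holds for the point mass at $1/2$. It implies the second: for
$k=5$, $w\ge52.79\,(17/35)^4>2.93$, and for $k\ge6$,
\[
w\ge k\,(\ln2-2^{1-k})\,(1-1/(7k))^{k-1}\ge0.586k .
\]
(The coefficient of $k$ exceeds $0.5867$ at $k=6$, and is at least
$(\ln2-1/64)e^{-1/7}>0.587$ for $k\ge7$.) The second inequality gives
$\Ex f\le(e^{-w}+e^{-2w})/2\le1/(7k)$; the tightest case is $k=5$, where
$0.0282<1/35$. So the first inequality holds again after one iteration.
Both therefore hold for the limit $\mu$.

Now take $h_0(\eta)=\sqrt{1-\eta}$. Replacing $A$ by $A-\ln(1-\eta)$
multiplies $R$ by $h_0(\eta)$. Hence $f_\eta\le h_0(\eta)(R+R^2)/2$ and
$f_\eta/\sqrt{1-x_\eta}=\sqrt{f_\eta e^{-B}}\le h_0(\eta)R$. By
convexity, $(1-vx)^{-1/2}\le(1-v)+v(1-x)^{-1/2}$. Therefore
\[
\frac{\Lop h_0}{h_0}\le(k-1)d\mu_1^{k-2}
\left[(1-q)\frac{\Ex R+\Ex R^2}2+q\Ex R\right]
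\le\frac{(k-1)w}{2\mu_1}\left(e^{-w+1/w}+e^{-2w}\right),
\]
where we used \eqref{eq:R} and $(1+q)e^{-wq^2/4}\le e^{1/w}$. The last
bound decreases in $w$ for $w\ge1$. With $w=0.586k$ and
$2\mu_1=1-1/(7k)$, it is less than $0.95$ at $k=5$ and decreases in $k$.
Thus $\Lop h_0\le0.95h_0$.

Finally, $\Lop1$ is bounded, and it tends to $0$ as $\eta\to1$ by
dominated convergence. So $\Lop1\le1/2+Ch_0$ for some constant $C$. For
small $c>0$ the function $h=h_0+c$ then satisfies $\Lop h\le0.96h$. This
proves Lemma~\ref{lem:S}.

\section{Concluding remarks}\label{sec:end}

The statement one would most like is Theorem~\ref{thm:main}(b) for $k=3$
with no hypothesis. We have reduced it to (S), an inequality about one
explicit distribution, but the estimates in the last subsection are too
coarse for $k=3,4$. A certified computation of $\mu$ to modest precision
should decide it. The proof in~\cite{AV2} involves a stability
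hypothesis for the same fixed point; we have not established that it
implies (S), and we do not rely on it.

Our argument also gives no explicit value of $\epsilon$. It would be
interesting to locate the density at which the last solution with a
trivial core disappears, and the presumably smaller density at which the
first non-trivial core appears.

\begin{thebibliography}{99}\small
\bibitem{AR} D. Achlioptas and F. Ricci-Tersenghi. On the solution-space geometry of random constraint satisfaction problems. \emph{STOC}, 2006.
\bibitem{AV1} D. Achlioptas and F. Vorobyev. The random $k$-SAT threshold is at most the survey propagation prediction. arXiv:2611.40512, 2026.
\bibitem{AV2} D. Achlioptas and F. Vorobyev. The random $k$-SAT threshold. arXiv:2612.21251, 2026.
\bibitem{AB} D. Aldous and A. Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15, 2005.
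\bibitem{AZ} J. Ardelius and L. Zdeborov\'a. Exhaustive enumeration unveils clustering and freezing in the random 3-satisfiability problem. \emph{Phys. Rev. E} 78, 2008.
\bibitem{BC} C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015.
\bibitem{BH} Y. Boufkhad and T. Hugel. Estimating satisfiability. arXiv:1005.4518, 2010.
\bibitem{Car} G. Carenini. A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture. ECCC Report 229, 2026.
\bibitem{DSS} J. Ding, A. Sly and N. Sun. Proof of the satisfiability conjecture for large $k$. \emph{Ann. of Math.} 196, 2022.
\bibitem{FL} S. Franz and M. Leone. Replica bounds for optimization problems and diluted spin systems. \emph{J. Stat. Phys.} 111, 2003.
\bibitem{MMW} E. Maneva, E. Mossel and M. Wainwright. A new look at survey propagation and its generalizations. \emph{J. ACM} 54, 2007.
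\bibitem{MS} E. Maneva and A. Sinclair. On the satisfiability threshold and clustering of solutions of random 3-SAT formulas. arXiv:0710.0805, 2007.
\bibitem{MMZ} S. Mertens, M. M\'ezard and R. Zecchina. Threshold values of random $K$-SAT from the cavity method. \emph{Random Structures Algorithms} 28, 2006.
\bibitem{MPZ} M. M\'ezard, G. Parisi and R. Zecchina. Analytic and algorithmic solution of random satisfiability problems. \emph{Science} 297, 2002.
\bibitem{MR} M. Molloy and R. Restrepo. Frozen variables in random boolean constraint satisfaction problems. arXiv:1209.4829, 2012.
\bibitem{MPR} A. Montanari, G. Parisi and F. Ricci-Tersenghi. Instability of one-step replica-symmetry-broken phase in satisfiability problems. arXiv:cond-mat/0308147, 2003.
\bibitem{PT} D. Panchenko and M. Talagrand. Bounds for diluted mean-fields spin glass models. \emph{Probab. Theory Related Fields} 130, 2004.
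\bibitem{WYYZ} C. Wang, Y. Yin, Y. Yu and Y. Zhang. Single-variable connectivity in random $k$-SAT. arXiv:2611.05981, 2026.
\end{thebibliography}

\end{document}
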